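\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{\bf On the error term in multivariable averages of divisor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T\'oth and Zhai gave asymptotic formulas for the sums of $\tau_{1,k}(n_1\cdots n_r)$ and of
$\tau_{1,k}([n_1,\ldots,n_r])$ over $n_1,\ldots,n_r\le x$, with error $O(x^{r-1+\theta_k+\eps})$.
Here $\theta_k$ is the exponent in the divisor problem $ab^k\le x$. We prove that
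$\theta_2\le 3/14$ and that $\theta_k\le 5/(6k+12)$ for $3\le k\le 8$. In particular, $3/14$ replaces
the Graham--Kolesnik exponent $1057/4785$, also for the exponential divisor function.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$ and let $\tau_{1,k}(n)$ count the factorizations $n=ab^k$. Put
\[
\Delta_k(x)=\sum_{n\le x}\tau_{1,k}(n)-\zeta(k)x-\zeta(1/k)x^{1/k},
\]
and let $\theta_k$ be the least exponent such that $\Delta_k(x)\ll x^{\theta_k+\eps}$ for all $\eps>0$.
One has $1/(2k+2)\le\theta_k\le1/(k+2)$, see Kr\"atzel \cite[Ch.\ 5]{Kr}, and the lower bound is
expected to be the true value. Graham and Kolesnik \cite{GK88} proved that
$\theta_2\le1057/4785=0.22089\ldots$. Wu \cite{Wu} obtained the same exponent for the exponential
divisor function $\tau^{(e)}$, the multiplicative function with $\tau^{(e)}(p^\nu)=\tau(\nu)$.

Improving a result of Lelechenko \cite{Le}, T\'oth and Zhai \cite[Th.\ 3.1]{TZ} showed that for $r\ge2$,
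\begin{equation}\label{TZ}
\sum_{n_1,\ldots,n_r\le x}\tau_{1,k}(n_1\cdots n_r)=A_{r,k}x^r+B_{r,k}x^{r-1+1/k}+O(x^{r-1+\theta_k+\eps}),
\end{equation}
and that the same holds, with other constants, for the least common multiple $[n_1,\ldots,n_r]$ in place
of the product. They also treated $\tau^{(e)}$.

The standard use of an exponent pair $(\kappa,k\kappa)$ gives $\theta_k\le\kappa/(1+\kappa)$. The
table compares what the pairs collected by Trudgian and Yang \cite{TY} give in this way with the
exponents proved below. The decimals are truncated.
\begin{center}
\begin{tabular}{c|ccccccc}
$k$&2&3&4&5&6&7&8\\ \hline
exponent pairs&.2208&.1706&.1396&.1196&.1051&.0939&.0848\\
this paper&$3/14$&$1/6$&$5/36$&$5/42$&$5/48$&$5/54$&$1/12$\\
&.2142&.1666&.1388&.1190&.1041&.0925&.0833
\end{tabular}
\end{center}
The third derivative test of Robert and Sargos \cite{RS03} lowers the old values for $k=3,4$ by less
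than $0.001$. As far as we know, all seven exponents improve on the literature. We also give a bound
for every $k\ge9$. For large $k$, however, exponent pairs can give more (see \cite{TY} and the recent
pairs of Wang \cite{Wa}), and we claim no record there. The conjectured value $1/(2k+2)$ is not reached.

Our main tool is a weighted form of the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG},
applied on spaces of polynomials and of affine lattices. The weight is a variant of the refined
decoupling of Guth, Iosevich, Ou and Wang \cite{GIOW}. The passage from mean values to counts of pairs is
Vinogradov's method in the form given by Heath-Brown \cite{HB}. The comparison of arcs by integer
matrices comes from Bombieri and Iwaniec \cite{BI} and Iwaniec and Mozzochi \cite{IM}. The pair count
for Proposition \ref{P3} follows the idea of Huxley's resonance curves \cite{Hu}. A related count, for
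higher derivatives, occurs in the work of Cen, Gao, Zhang and Zhang \cite{CGZZ} on the circle problem.

\section{Exponential sums with monomials}

We write $e(y)=e^{2\pi iy}$ and $\psi(y)=y-\lfloor y\rfloor-1/2$, and $\|y\|$ is the distance from $y$ to $\Z$.
All parameters are bounded by a fixed power of a large number $N$, and $X\la Y$ means that
$X\ll_\eps N^\eps Y$ for all $\eps>0$. A \emph{weight} is a smooth function with support in a fixed compact
set and with bounded derivatives of each order. For an integer $d\ge2$ we put $p=d(d+1)$.

Fix $\sigma>0$, let $A\ge N$ and $1\le H\le H_0$, and set
\[
f(y)=A(y/N)^{-\sigma},\qquad \lambda_j=AN^{-j},\qquad T=AN,\qquad F=HA.
\]
For an interval $I\subset[N,2N]$ and a weight $c$ supported in $[1/2,2]$, let
\[
D_H=\frac1H\sum_h c(h/H)\sum_{n\in I}e(hf(n)).
\]
Two of our bounds involve the quantity
\[
\Theta=1+\sup_{1\le H\le H_0}\frac HN\,\#\{n\in[N,2N]:\|f(n)\|\le1/H\},
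\]
which will be removed by Lemma \ref{L1}.

\begin{prop}\label{P1}
If $T^{3/5}\le F\le N^3$, then $D_H\la\Theta^{1/2}N\lambda_3^{1/6}$. If $d\ge3$ and
$N^{(d+1)/2}\le F\le N^{d+1}$, then
\[
D_H\la\Theta^{1/2}NH^{1/d-1/2}\Bigl(\lambda_{d+1}+\frac1{HN}\Bigr)^{1/p}+N^{1/2}.
\]
\end{prop}

\begin{prop}\label{P2}
If $T^{3/5}\le F\le N^2$ and $A\le NF^{1/3}$, then $D_H\la\Theta^{1/2}T^{5/12}F^{-1/6}$.
\end{prop}

In the next result $F\ge N$ and $H\ge 1$ are free parameters.

\begin{prop}\label{P3}
Fix $\alpha<1$, $\alpha\ne0$, and $0<\beta\le1$. Let $\phi_h(m)=F_1(h/H)^\beta(m/M)^\alpha$, where
$F_1\asymp F$ and $M^2\le F\le M^4$. Put $\lambda=F/M^3$ and $U=MF^{-1/4}$. Let $1\le H_1\le H$, and if
$H_1>1$ assume that
\begin{equation}\label{hyp}
H^6\le F,\qquad H\le U^2,\qquad H_1\le U,\qquad H_1^5\lambda^2\le H.
\end{equation}
Then, for any intervals $I_h$ of numbers $m\asymp M$,
\[
\frac1H\sum_{H/2\le h\le2H}\Bigl|\sum_{m\in I_h}e(\phi_h(m))\Bigr|\la M\Bigl(\frac F{H_1M^4}\Bigr)^{1/12}.
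\]
\end{prop}

\begin{cor}\label{C1}
We have
\[
\sum_{n\in I}\psi(f(n))\la
\begin{cases}
N\lambda_3^{1/6}&\text{if }A\ge N,\\
N\lambda_4^{1/12}&\text{if }A\ge N^2,\\
N(\lambda_{d+1}+1/N)^{1/p}&\text{if }d\ge3\text{ and }A\ge N^{(d+1)/2}.
\end{cases}
\]
\end{cor}

In the first line, van der Corput's method gives the exponent $1/7$, and \cite{RS03} gives $3/19$.

\section{Asymptotic formulas}

Define
\[
\vartheta_2=\frac3{14},\qquad \vartheta_k=\frac5{6(k+2)}\quad(3\le k\le8),\qquad
\vartheta_k=\max_{d\ge4}\frac{d^2+d-1}{d\,(k(d+1)+d^2+1)}\quad(k\ge9).
\]

\begin{theorem}\label{T1}
For every $k\ge2$ and $\eps>0$ we have $\Delta_k(x)\ll x^{\vartheta_k+\eps}$.
\end{theorem}

\begin{theorem}\label{T2}
Let $k,r\ge2$. With the constants of \cite[Th.\ 3.1]{TZ},
\begin{align*}
\sum_{n_1,\ldots,n_r\le x}\tau_{1,k}(n_1\cdots n_r)&=A_{r,k}x^r+B_{r,k}x^{r-1+1/k}+O(x^{r-1+\vartheta_k+\eps}),\\
\sum_{n_1,\ldots,n_r\le x}\tau_{1,k}([n_1,\ldots,n_r])&=C_{r,k}x^r+D_{r,k}x^{r-1+1/k}+O(x^{r-1+\vartheta_k+\eps}).
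\end{align*}
\end{theorem}

\begin{theorem}\label{T3}
Let $r\ge1$. There are constants $K_r,L_r$ such that
\[
\sum_{n_1,\ldots,n_r\le x}\tau^{(e)}(n_1\cdots n_r)=K_rx^r+L_rx^{r-1/2}+O(x^{r-11/14+\eps}).
\]
The same holds, with other constants, for $\tau^{(e)}([n_1,\ldots,n_r])$.
\end{theorem}

For $f(n)=x/n^2$, $N=x^{2/7}$ and $H=x^{1/14}$, each of the three propositions leads to exactly
$x^{3/14}$. This is the point at which our method stops.

\section{Proofs}

Let $B=N^{\eps_0}$, where $\eps_0>0$ is small and fixed. The letter $C$ denotes constants independent of
$\eps_0$, so a factor $B^C$ can finally be absorbed in $\la$. \emph{Negligible} means smaller than any fixed
negative power of $N$. Besides the derivative tests and the $B$-process of van der Corput \cite{GK91},
we use three results.

\begin{itemize}
\item[(D)] (\cite{BDG}; see \cite{GLYZ} for this form.) Divide $[0,1]$ into $D=2^j$ equal intervals $J$.
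If $\widehat{f_J}$ is supported within $O(D^{-d})$ of $\{(s,\ldots,s^d):s\in J\}$, then
$\|\sum f_J\|_p\ll D^\eps(\sum\|f_J\|_p^2)^{1/2}$ in $L^p(\R^d)$.
\item[(RS)] (\cite[Th.\ 2]{RS06}.) For fixed $\gamma\ne0,1$, the inequality
$|h_1^\gamma+h_2^\gamma-h_3^\gamma-h_4^\gamma|\le\delta H^\gamma$ has $\ll H^\eps(H^2+\delta H^4)$ solutions in
integers $h_i\asymp H$.
\item[(FI)] (\cite[Lemma 1]{FI}.) For fixed $\gamma\ne0$, the inequality $|(m_1/m_2)^\gamma-n_1/n_2|\le\delta$
has $\ll M_1M_2\log(2M_1M_2)+\delta M_1^2M_2^2$ solutions in integers $m_i\asymp M_1$, $n_i\asymp M_2$.
\end{itemize}

Our bounds are linear in a suitable $C^n$-norm of the weight involved. A weight that depends on further
parameters has a Fourier series whose coefficients decay rapidly, uniformly in those parameters. It may
therefore be replaced by a fixed weight. We call this \emph{separating variables}. We also fix a weight
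$w_0$, supported in $[-1,1]$, with $\sum_{i\in\Z}w_0(y-i)=1$.

\begin{lemma}\label{L1}
If $D_H\la\Theta^{1/2}N/H_0$ for all $H\in[1,H_0]$, all $I$ and all $c$, then
$\sum_{n\in I}\psi(f(n))\la N/H_0$.
\end{lemma}

\begin{proof}
A dyadic decomposition of the values $\|f(n)\|$ gives
\begin{equation}\label{tail}
\sum_{N\le n\le2N}(1+H\|f(n)\|)^{-2}\ll\Theta N/H\qquad(1\le H\le H_0).
\end{equation}
Majorize the indicator of $\|y\|\le1/H$ by $H^{-1}\sum_h\chi(h/H)e(hy)$, with a weight $\chi$ supported in
$[-1/2,1/2]$. A smooth dyadic partition in $h$ shows that the count in the definition of $\Theta$ is
$\la N/H+\Theta^{1/2}N/H_0$. Hence $\Theta\la\Theta^{1/2}$, that is, $\Theta\la1$. If now $\chi$ is even and equal to $1$
near $0$, then
\[
\psi(y)=-\sum_{h\ne0}\frac{\chi(h/H_0)}{2\pi ih}e(hy)+O\bigl((1+H_0\|y\|)^{-2}\bigr).
\]
The lemma follows from another dyadic partition and \eqref{tail}.
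\end{proof}

For the next lemma, let $(X,\mu)$ be a $\sigma$-finite measure space. Suppose that to each real polynomial
$P$ of degree at most $d$ there corresponds a measure-preserving map $g_P$ of $X$, jointly measurable, with
$g_0$ the identity. Let $\ell\ge B^2$. For $i$ in a set of integers in $[-\ell,\ell]$, let
$\Phi_i:X\to\mathbb C$ and let $m_i>0$ be square integrable. Assume that
\begin{equation}\label{loc}
m_i(g_Px)\asymp m_i(x),\qquad \partial_a^{\,\mathbf j}\bigl[e(-Ba_0)\Phi_i(g_Px)\bigr]\ll_{\mathbf j}m_i(x)
\end{equation}
for all multi-indices $\mathbf j$, whenever
\begin{equation}\label{Pa}
P(s)=Ba_0+B^{-1}\sum_{j=1}^da_j(s-i)^j
\end{equation}
with $a\in[-1,1]^{d+1}$. Put $\Phi=\sum\Phi_i$, $\E=\sum m_i^2$ and $P_b^*(s)=\sum_{j=0}^db_j(s/\ell)^j$. Let
$\mathcal B=[-c_0B,c_0B]^{d+1}$, where $c_0=c_0(d)>0$ is small.

\begin{lemma}\label{L2}
Let $x$ have a probability law $\nu$ on $X$, let $b$ be independent of $x$ and uniform in $\mathcal B$, and suppose that
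$g_{P_b^*}x$ has density $\Omega$ with respect to $\mu$. Then
\[
B^{-C}\int|\Phi|\,d\nu\la\Bigl(\int\E\,d\nu\Bigr)^{1/2-1/p}\Bigl(\int\E\,d\mu\int\Omega^2d\mu\Bigr)^{1/p}
+\Bigl(\int\E\,d\nu\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
For an interval $J$, let $\Phi_J$ and $\E_J$ be the sums over $i\in J$, and put
$\mathcal I(J)=\int|\Phi_J|^p\E_J^{1-p/2}d\mu$. Intervals containing no index are omitted. If $|J|\le B^2$, Cauchy's
inequality gives $\mathcal I(J)\ll B^p\int\E_J\,d\mu$.

Let $|J|>B^2$, let $s_0$ be the left end of $J$, and put $P_b(s)=\sum_{j=1}^db_j((s-s_0)/|J|)^j$ for $b\in\R^d$.
For $i\in J$ this polynomial has the form \eqref{Pa}, where $a$ is linear in $b$ with coefficients $O(1/B)$.
Let $\chi\ge0$ be a weight on $\R^d$ supported in $[-c_0,c_0]^d$, with $\chi(0)=1$. By \eqref{loc},
\[
\chi(b/B)\Phi_i(g_{P_b}x)=e(P_b(i))\,m_i(x)\,G_{i,x}(b/B),
\]
where $G_{i,x}$ is a weight. Up to a negligible multiple of $m_i(x)$ in $L^p$, this function of $b$ has its
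spectrum within $B^{-1/2}$ of the point of the moment curve with parameter $(i-s_0)/|J|$. Divide $J$ into
$D\asymp B^{1/(2d)}$ equal intervals $J'$, and write $\|\Phi_J\|$ for the $L^p(db)$-norm of
$\chi(b/B)\Phi_J(g_{P_b}x)$. By (D) and H\"older's inequality,
\[
\|\Phi_J\|^p\ll D^\eps\Bigl(\sum_{J'}\|\Phi_{J'}\|^2\Bigr)^{p/2}+\E_J^{p/2}
\le D^\eps\E_J^{p/2-1}\sum_{J'}\|\Phi_{J'}\|^p\E_{J'}^{1-p/2}+\E_J^{p/2},
\]
with each $\E$ evaluated at $x$. Divide by $\E_J^{p/2-1}$ and integrate over $x$. The invariance of $\mu$ and the
first part of \eqref{loc} give
\[
\mathcal I(J)\ll D^\eps\sum_{J'}\mathcal I(J')+\int\E_J\,d\mu.
\]
After $O(1/\eps_0)$ iterations we obtain
\begin{equation}\label{ref}
\int|\Phi|^p\E^{1-p/2}d\mu\la B^p\int\E\,d\mu.
\end{equation}

The same argument with $P_b^*$ shows that a smooth cutoff of $b\mapsto\Phi(g_{P_b^*}x)$ to $\mathcal B$ has bounded
spectrum, up to a negligible multiple of $\E(x)^{1/2}$. Hence
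$|\Phi(x)|\ll\int_{\mathcal B}|\Phi(g_{P_b^*}x)|\,db+\E(x)^{1/2}$. It remains to note that
\[
\int|\Phi|\Omega\,d\mu\le\Bigl(\int|\Phi|^p\E^{1-p/2}d\mu\Bigr)^{1/p}\Bigl(\int\E\Omega\,d\mu\Bigr)^{1/2-1/p}
\Bigl(\int\Omega^{1+2/p}d\mu\Bigr)^{1/2}.
\]
Use \eqref{ref}, the relation $\int\E\Omega\,d\mu\asymp\int\E\,d\nu$, and $\int\Omega^{1+2/p}d\mu\le(\int\Omega^2d\mu)^{2/p}$.
\end{proof}

We first apply this to polynomials. Let $H\ge1$, $1\le\rho\le U$ and $\Lambda\ge1/(H\rho^d)$. Consider a family of
$W$ smooth real functions $\varphi$ on $[-3U,3U]$ with $\varphi^{(d)}(0)\ll\Lambda$ and
$\varphi^{(j)}\ll_j1/(HU^j)$ for $j>d$. Attach to $\varphi$ the point $(\varphi^{(j)}(0)/j!)_{0\le j\le d}$ of
$X=(\R/\Z)^d\times\R$. Let $\cN$ be the number of pairs from the family whose $j$-th coordinates are within
$1/(HU^j)$ of each other for every $j$. For $\omega$ supported in $[1/2,2]\times[-1,1]$ put
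\[
S_\varphi(\omega;u_0,\rho)=\frac1H\sum_{h,u\in\Z}\omega\Bigl(\frac hH,\frac{u-u_0}\rho\Bigr)e(h\varphi(u)).
\]

\begin{lemma}\label{L3}
Suppose that
\begin{equation}\label{en}
\frac1W\sum_\varphi|S_\varphi(\omega;u_0,\rho)|^2\le\rho\,\mathfrak e\,\|\omega\|_{C^8}^2
\end{equation}
for all $\omega$ and all $|u_0|\le2U$. Then, for every weight $\omega$,
\[
\frac1W\sum_\varphi|S_\varphi(\omega;0,U)|\la U\mathfrak e^{1/2-1/p}\Bigl(\frac{H^d\Lambda\cN}{W^2}\Bigr)^{1/p}+(U\mathfrak e)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\ell=2U/\rho$. If $\ell<B^2$, use \eqref{en} and Cauchy's inequality. So let $\ell\ge B^2$. Separating variables, we may replace
each $\varphi$ by its Taylor polynomial of degree $d$. This also applies to \eqref{en}, with a larger fixed number of
derivatives of $\omega$. Split $\omega$ smoothly into $O(B)$ pieces, and consider a piece supported where
$|h/H-y_0|\le1/B$.

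Identify $\alpha\in X$ with the polynomial $\sum\alpha_ju^j$. Let $\mu$ be Lebesgue measure, and set
$(g_P\alpha)(u)=\alpha(u)+P(u/\rho)/(y_0H)$. Define
\begin{align*}
\phi_i(\alpha)&=\frac1H\sum_{h,u}w_0(u/\rho-i)\,\omega(h/H,u/U)\,e(h\alpha(u)),\qquad
\Phi_i(\alpha)=\chi(\alpha_d/\Lambda)\phi_i(\alpha),\\
m_i(\alpha)^2&=(1+|\alpha_d|/\Lambda)^{-2}\int_{\R^{d+1}}|\phi_i(g_P\alpha)|^2(1+|a|)^{-K}da.
\end{align*}
Here $P$ is given by \eqref{Pa}, $K$ is a large constant, and the weight $\chi$ makes $\Phi_i=\phi_i$ at the points of our family.
Indices with $\phi_i\equiv0$ are omitted. The function $a\mapsto e(-Ba_0)\phi_i(g_P\alpha)$ has bounded spectrum, and
$g_P$ changes $\alpha_d$ by $O(|a_d|\Lambda)$. So \eqref{loc} follows from Bernstein's inequality.

Let $\nu$ be the uniform measure on the family. Parseval's identity in $\alpha_0,\alpha_1$ gives
$\int\E\,d\mu\ll\Lambda U/H$, and \eqref{en} gives $\int\E\,d\nu\ll B^CU\mathfrak e$. The maps $g_{P_b^*}$ spread each point over a box with
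sides $\asymp B/(HU^j)$. Covering these boxes by cells with sides $\asymp1/(HU^j)$, we find that
$\int\Omega^2d\mu\ll B^CH^{d+1}U^{p/2}\cN/W^2$. Now apply Lemma \ref{L2}.
\end{proof}

Next we introduce lattices. Suppose that $F\le N^2$, and put
\[
\rho=NF^{-1/2},\qquad V=H/\rho,\qquad \ell=F^{1/6},\qquad U=\ell\rho=NF^{-1/3}.
\]
For $z\in[N,2N]$ let $\rho_z=(Vf''(z))^{-1/3}\asymp\rho$ and $H_z=V\rho_z\asymp H$. Define
\[
\gamma_z(n,a)=\Bigl(\frac{n-z}{\rho_z},\,H_z\bigl(a-f(z)-f'(z)(n-z)\bigr)\Bigr),\qquad L_z=\gamma_z\Z^2.
\]
This is an affine lattice of covolume $V$. For any such lattice $L$, let $L^0=L-L$, let $L^*$ be the dual of $L^0$, and put
\[
m'(L)=\sum_{v\in L}(1+|v|)^{-8},\qquad m''(L)=\frac1V\sum_{0\ne v\in L^*}(1+|v|)^{-8}.
\]
If $\phi,\widehat\phi\ll(1+|v|)^{-8}$ and $\int\phi=0$, then Poisson summation gives
\begin{equation}\label{mm}
\Bigl|\sum_{v\in L}\phi(v)\Bigr|^2\ll m'(L)m''(L).
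\end{equation}

\begin{lemma}\label{L4}
The mean of $m'(L_z)m''(L_z)$ over $N+CU\le z\le2N-CU$ is $\la\Theta/V$.
\end{lemma}

\begin{proof}
The vectors of $L_z^0$ are $(q/\rho_z,H_z(a-qf'(z)))$ with $q,a\in\Z$. Let $l=l(z)$ be the length of a shortest nonzero one, so
that $1/\rho\ll l\ll V^{1/2}$. Since $f''\asymp\lambda_2$ and $N\lambda_2\ge1$, for $q\ne0$ the proportion of $z$ with
$\|qf'(z)\|\le\delta$ is $O(\delta)$. Therefore the proportion of $z$ with $l\le t$ is $O(t^2/V)$. (Vectors with $q=0$ matter only
if $t\gg H$, and then $t^2/V\gg1$.) A disc of radius $t$ contains $O(1+t/l+t^2/V)$ points of any translate of
$L_z^0$, and $L_z^*$ is a rotation of $V^{-1}L_z^0$.

If $V\le1$, these facts give, with $y=V/l$,
\[
m'\ll V^{-1}(1+y),\qquad m''\ll V^{-1}\min(y,y^3).
\]
The proportion of $z$ with $y\ge Y$ is $O(V/Y^2)$. So the mean of $m'm''$ is $\la1/V$.

If $V\ge1$, then $m',m''\ll1+1/l$, whence $m'm''\ll m'+l^{-2}\mathbf 1_{l\le1}$. The last term has mean $\la1/V$. A point
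$\gamma_z(n,a)$ of length at most $t$, where $1\le t\le\ell$, has $n\in[N,2N]$, $n-z\ll t\rho$ and $H(a-f(n))\ll t^2$. The mean number of
such points is thus $\ll t^3\Theta\rho/H$. Points of length greater than $\ell$ contribute $\ll\rho\ell^{-6}\le\rho/H$ to $m'$.
Hence the mean of $m'$ is $\ll\Theta/V$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{P1}}]
The first assertion is the case $d=2$. Put $U=NF^{-1/(d+1)}\ge1$, so that $H\lambda_{d+1}U^{d+1}=1$. Take the family
$\varphi=f(n+\cdot)$ with $N+CU\le n\le2N-CU$. Averaging over shifts with a nonnegative weight gives
\begin{equation}\label{shift}
D_H\ll U^{-1}\sum_\varphi|S_\varphi(\omega;0,U)|+U
\end{equation}
for a suitable weight $\omega$. For $d=2$ choose $\rho=\max(1,NF^{-1/2})$ and $\Lambda=\lambda_2$. For $d\ge3$ choose $\rho=1$ and
$\Lambda=\lambda_d+1/H$.

Then \eqref{en} holds with $\mathfrak e\la\Theta/H$. For $\rho=1$ this follows from \eqref{tail}. For $\rho>1$ we use the Poisson formula
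\begin{equation}\label{poi}
\frac1H\sum_hc(h/H)e(hy)=\sum_{a\in\Z}\int c(t)e(tH(y-a))\,dt.
\end{equation}
For any $z$ within $1$ of $n+u_0$, it turns $S_\varphi(\omega;u_0,\rho)/\|\omega\|_{C^8}$ into a sum over $L_z$ as in \eqref{mm}. The integral
of $\phi$ vanishes because $\omega(0,\cdot)=0$. Now apply Lemma \ref{L4}.

We claim that $\cN\ll N$. Consider a pair $n,n+r$ with $r\ne0$. The last coordinate gives $r\ll U$. The function
$G(n)=(f^{(d-1)}(n+r)-f^{(d-1)}(n))/(d-1)!$ satisfies $|G|\asymp|r|\lambda_d$ and $|G'|\asymp|r|\lambda_{d+1}$, and we need
$\|G(n)\|\le U^2\lambda_{d+1}$. The pairs for which the nearest integer to $G(n)$ is nonzero number
\[
\ll\sum_{1\le r\ll U}r\lambda_d(1+U^2/r)\ll U^3\lambda_d\le N.
\]
If the nearest integer is zero, then $r\ll r_0=U^2/N$. When $F\ge N^{(d+1)/2}$ we have $r_0\le1$, and the claim follows. For $d=2$ we
use also the condition $\|f(n+r)-f(n)\|\le1/H$, which holds for $O(|r|\lambda_1+N/H)$ values of $n$. The total is
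\[
\ll r_0^2\lambda_1+r_0N/H=NAF^{-4/3}+NTF^{-5/3}\ll N.
\]

Lemma \ref{L3} now gives $D_H\la\Theta^{1/2}N\bigl(H^{1/d-1/2}(\Lambda/N)^{1/p}+(UH)^{-1/2}\bigr)+U$. The first term in the bracket is at
least $H^{-1/2}U^{-1/d}$, so it dominates the second. Finally, $U\le N^{1/2}$ for $d\ge3$, while
$U\le NA^{-1/3}\le N\lambda_3^{1/6}$ for $d=2$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{P2}}]
We use the notation of Lemma \ref{L4} and apply Lemma \ref{L2} with $d=3$. Let $X$ be the space of affine lattices of covolume
$V$, and let $\mu$ be its probability measure invariant under the area-preserving affine maps. Write $v=(\xi,\eta)$ and
$t=\xi^2/2-\eta$. The map $u_s(\xi,\eta)=(\xi+s,\eta+s\xi+s^2/2)$ preserves $t$. Let $\nu$ be the law of $u_sL_z$, where $s$ and $z$ are
uniform in $[-1,1]$ and $[N+CU,2N-CU]$.

\emph{Step 1: the function $\Phi$.} At the point $u_s\gamma_z(n,a)$, with $\xi\ll\ell$, the quantity $H_z(f(n)-a)-t$ is a smooth
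function of $\xi/\ell$ with bounded derivatives. This is Taylor's formula, since $H_z\rho_z^2f''(z)=1$ and $H\lambda_3U^3=1$.
Write $D_H$ as an average over $z$ of smoothed sums of length $\asymp U$, apply \eqref{poi}, and separate variables. Then
split the frequency range into $O(B)$ pieces. It suffices to bound
\begin{equation}\label{DPhi}
\frac NU\int|\Phi|\,d\nu+U,\qquad \Phi_i(L)=\sum_{v\in L}\phi_i(v),\qquad
\phi_i(v)=w_0(\xi-i)\int\omega(y,\xi/\ell)e(yt)\,dy.
\end{equation}
Here $\omega$ is a weight in the variables $B(y-y_0)$ and $\xi/\ell$, it vanishes for $|\xi|\ge\ell/2$, and $y_0\asymp1$. Note that $\int\phi_i=0$.

\emph{Step 2: the maps $g_P$.} In the coordinates $(\xi,t)$ define
\[
Y_P=\tfrac13\bigl(P'(\xi)-tP'''(\xi)\bigr)\partial_\xi+\bigl(P(\xi)-\tfrac13tP''(\xi)\bigr)\partial_t,\qquad g_P=\exp(Y_P/y_0).
\]
Clearly $u_{-s}g_Pu_s=g_{P(\cdot+s)}$. For $P=1,\xi,\xi^2,\xi^3$ these fields are, in the coordinates $(\xi,\eta)$,
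\begin{equation}\label{fields}
-\partial_\eta,\qquad \tfrac13(\partial_\xi-2\xi\partial_\eta),\qquad \tfrac23(\xi\partial_\xi-\eta\partial_\eta),\qquad 2\eta\partial_\xi.
\end{equation}
So $g_P$ is affine and area-preserving. Put $m_i(L)^2=B\,m'_B(u_{-i}L)\,m''(u_{-i}L)$, where $m'_B$ is defined like $m'$ with
$|v|/B$ in place of $|v|$.

To verify \eqref{loc}, we conjugate by $u_i$ and assume that $i=0$. For $P$ as in \eqref{Pa},
\[
g_Pv=v-(0,Ba_0/y_0)+B^{-1}\mathsf Mv+\mathsf b,
\]
where the matrix $\mathsf M$, the vector $\mathsf b$ and their $a$-derivatives are bounded. This gives the first part of \eqref{loc}. It
also gives
\[
e(-Ba_0)\phi_0(g_Pv)=e(-y_0\eta)\phi_a^*(\xi,\eta/B),
\]
where $\phi_a^*$ and its $a$-derivatives are bounded in the Schwartz space. The left side has integral zero for every $a$. So the sum
over $L$ of any of its $a$-derivatives is $O(m'_B)$, and it is $O(Bm'')$ by Poisson summation. This proves the second part.

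\emph{Step 3: the integrals of $\E$.} The mean of $m'$ over the translates of a lattice is $O(1/V)$, and $\int m''d\mu\ll1$ by
Siegel's mean value formula. Hence $\int\E\,d\mu\ll B^C\ell/V$. Let $z'=z+(i-s)\rho_z$. By Taylor's formula, $u_{s-i}L_z$ is the image of
$L_{z'}$ under an area-preserving affine map with bounded coefficients. Also $dz'/dz\asymp1$. Lemma \ref{L4} therefore gives
$\int\E\,d\nu\la B^C\Theta\ell/V$.

\emph{Step 4: the density $\Omega$.} In this step we suppress factors $B^C$. Let $\mathcal U$ be the set of maps $g_{P_b^*}u_s$ with
$b\in\mathcal B$ and $|s|\le1$. In the variables $s$ and $a_j=b_j\ell^{-j}$, this parametrization is injective with Jacobian $\asymp1$.
Indeed, by \eqref{fields} it is triangular, up to errors $O(1/\ell)$ in the first derivatives. The first row of the linear
part determines $a_2,a_3$. The lower left entry and the first translation coordinate then give $s-2a_1/(3y_0)$ and
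$s+a_1/(3y_0)$. The second translation coordinate gives $a_0$.

So $g_{P_b^*}u_s$ has density $O(\ell^6V)$ with respect to the Haar measure that induces $\mu$. By unfolding,
\begin{equation}\label{unf}
\int\Omega^2d\mu\ll\frac{\ell^6V}{N^2}\iint\#\{\gamma\in\mathrm{SL}_2(\Z)\ltimes\Z^2:\gamma_{z'}\gamma\gamma_z^{-1}\in\mathcal U^{-1}\mathcal U\}\,dz\,dz'.
\end{equation}
By \eqref{fields}, an element of $\mathcal U^{-1}\mathcal U$ has linear and translation parts
\[
\begin{pmatrix}1+O(\ell^{-2})&O(\ell^{-3})\\ \varsigma&1+O(\ell^{-2})\end{pmatrix},\qquad
\begin{pmatrix}\varsigma+O(1/\ell)\\O(1)\end{pmatrix},\qquad\text{with }\varsigma\ll1.
\]
Let $\gamma$ have linear part $\left(\begin{smallmatrix}n_1&n_2\\n_3&n_4\end{smallmatrix}\right)$, and put $y=f'(z)$, $y'=f'(z')$. The linear
part of $\gamma_{z'}\gamma\gamma_z^{-1}$ is
\[
\begin{pmatrix}(n_1+n_2y)\rho_z/\rho_{z'}&n_2/(V\rho_z\rho_{z'})\\
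V\rho_z\rho_{z'}\bigl((n_4-n_2y')y+n_3-n_1y'\bigr)&(n_4-n_2y')\rho_{z'}/\rho_z\end{pmatrix}.
\]
Thus $n_2\ll V\rho^2\ell^{-3}=N/A$. If $n_2\ne0$, then $y,y'\ll A/N\ll1$, so all the $n_j$ are $O(1)$. If $n_2=0$, then $n_1=n_4=1$ and
$z-z'\ll N\ell^{-2}$. Hence $n_3\ll1+A/(N\ell^2)\ll1$, by hypothesis. So only $O(1)$ matrices occur.

Fix one of them and fix $z'$. Since $n_4-n_2y'\asymp1$, the lower left entry confines $z$ to an interval of length $O(\rho)$. The
translation part lies in a coset of $L^0_{z'}$ and in a box with sides $1/\ell$ and $1$. The number of choices for it is
\[
\ll1+\#\{1\le q\ll\rho/\ell:\|qf'(z')\|\ll1/H\}.
\]
The mean of this over $z'$ is $\ll1+1/(\ell V)\ll1$, because $\ell V=F^{5/3}/T\ge1$. Now \eqref{unf} gives
$\int\Omega^2d\mu\ll\ell^6V\rho/N=\ell^3V$.

Lemma \ref{L2} yields $\int|\Phi|\,d\nu\la B^C\Theta^{1/2}\ell^{3/4}V^{-5/12}$. We insert this and $V=F^{3/2}/T$ in \eqref{DPhi}. The term $U$ is at
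most $T^{5/12}F^{-1/6}$, since $T\ge N^2$ and $F\ge N$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{P3}}]
\emph{Step 1: reduction to a count of pairs.} Divide the range of $h$ into blocks of $\asymp H_1$ integers, with differences less than
$H_1$ inside each block. For each block, apply the argument of \eqref{shift} and Lemma \ref{L3} to the family
$\phi_h(m+\cdot)$, $m\asymp M$. In the lemma we take $d=3$, the value $1$ for $H$, $\Lambda=\lambda$ and $\rho=\max(1,\lambda^{-1/3})$.

Condition \eqref{en} holds with $\mathfrak e\ll1$. This is trivial if $\rho=1$. Otherwise expand the square and apply the second
derivative test in $m$. We get
\[
\mathfrak e\ll1+\sum_{q\le2\rho}\bigl((q\lambda)^{1/2}+M^{-1}(q\lambda)^{-1/2}\bigr)\ll1+\rho^2/M\ll1.
\]
We shall prove that the sum of $\cN$ over all blocks is $\la HM$. By H\"older's inequality, the left side in the proposition is then
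\[
\la M(\lambda/(H_1M))^{1/12}+MU^{-1/2}+U.
\]
The first term dominates, since $\lambda/M=U^{-4}$ and $H_1\le U\le M^{1/2}$.

Pairs $(h,m),(h',m+r)$ with $h=h'$ contribute $O(HM)$, by the count in the proof of Proposition \ref{P1}. So let $H_1>1$ and
$h'-h\asymp\eta H$, where $1/H\le\eta\le H_1/H$ is dyadic. There are $O(\eta H^2)$ such pairs $h,h'$. Put
\[
Z=\eta\lambda M,\qquad R=U\eta^{3/2}H\lambda.
\]
By \eqref{hyp} we have $\eta^5H^4\lambda^2\le1$, and hence $\eta^3H^2\lambda\le1$. Since $R^4=M\eta^6H^4\lambda^3$, these inequalities and \eqref{hyp} give
\begin{equation}\label{rel}
R^4\le Z,\qquad R^4\le\eta^2H^2Z\lambda,\qquad\lambda\le R\le\eta Z.
\end{equation}
Also $U/(\eta M)\le F^{-1/12}$.

\emph{Step 2: integer points near curves.} Let $\beta_1=\beta/(3-\alpha)$ and $\kappa=(h'/h)^{\beta_1}$. Then $\kappa-1\asymp\eta$ and
$\phi_{h'}^{(j)}(\kappa y)=\kappa^{3-j}\phi_h^{(j)}(y)$. The condition on third derivatives gives $m+r=\kappa m+O(U)$. Thus
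$m=m_0+O(U/\eta)$, where $m_0=r/(\kappa-1)$. In this range the function $G(y)=(\phi_{h'}''(y+r)-\phi_h''(y))/2$ satisfies
\[
G'(m_0)=0,\qquad|G''|\asymp\eta U^{-4},\qquad G(m_0)=\tfrac12(\kappa-1)\phi_h''\bigl(r/(\kappa-1)\bigr).
\]
We need $|G(m)-b|\le U^{-2}$ for some integer $b$. Hence $U^{-2}+|b-G(m_0)|\asymp\Delta$ for some dyadic $\Delta$ with
$U^{-2}\ll\Delta\ll U^{-2}/\eta$. Given $h,h',r,b$, there are $O((\eta\Delta)^{-1/2})$ values of $m$.

Since $|G(m_0)|\asymp Z$ and $\Delta=o(Z)$, we have $|b|\asymp Z$, and the sign of $b$ is fixed. Change it if necessary so that $b>0$. Solving for $r$ gives
\[
r=t\,(b/Z)^\gamma+O(\Delta/\lambda),\qquad\gamma=\frac1{\alpha-2},\qquad
t=c_1\bigl(h'^{\beta_1}-h^{\beta_1}\bigr)^{(3-\alpha)/(2-\alpha)}\asymp\eta M,
\]
with $c_1$ independent of $h,h',b$. Let $\cR$ be the number of triples $(h,h',b)$ with $\|t(b/Z)^\gamma\|\le\delta$. We claim that
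\begin{equation}\label{claim}
\cR\la\eta H^2Z\,(\delta^{1/2}+1/R).
\end{equation}
Granting this, and taking $\delta=C\Delta/\lambda$, the number of pairs for given $\eta,\Delta$ is
\[
\la(\eta\Delta)^{-1/2}\eta H^2Z(\delta+\delta^{1/2}+1/R)\ll HM\bigl(\eta H/U+(\eta^3H^2\lambda)^{1/2}+1\bigr)\ll HM,
\]
as required.

\emph{Step 3: differencing.} In \eqref{claim} we may assume that $\delta\le1/8$ and $R\ge N^\eps$. Divide the range of $b$ into intervals of
length $R$. Cauchy's inequality gives $\cR^2\ll(\eta H^2Z/R)(\cR+\cR')$, where $\cR'$ counts the quadruples $(h,h',b,q)$ with
$1\le q\le R$ and
\[
\|tZ^{-\gamma}((b+q)^\gamma-b^\gamma)\|\le2\delta.
\]
It suffices to show that $\cR'\la\eta H^2ZR/J_0$, where $J_0=\lfloor\min(R^2,1/(8\delta))\rfloor$. Majorize the last condition by the Fej\'er
kernel of length $J_0$, and insert a weight $w\ge0$ in the variable $y=b+q/2$. The constant term of the kernel is acceptable.
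For the other terms we need, for dyadic $J\le R^2$ and $Q\le R$,
\begin{equation}\label{need}
\sum_{h,h'}|\cD(\tau)|\la\eta H^2ZR,\qquad
\cD(\tau)=\sum_{j\asymp J}c_j\sum_{q\asymp Q}\ \sum_{y\in\Z+q/2}w(y/Z)\,e(\tau\theta_{j,q}(y)).
\end{equation}
Here $0\le c_j\le1$, $\tau=|\gamma|tJQ/Z\asymp JQ/\lambda$, and
\[
\theta_{j,q}(y)=\frac{j\bigl((y+q/2)^\gamma-(y-q/2)^\gamma\bigr)}{\gamma JQZ^{\gamma-1}}
=\frac{jq}{JQ}\Bigl(\frac yZ\Bigr)^{\gamma-1}\bigl(1+O(Q^2/Z^2)\bigr).
\]
The last formula may be differentiated in $y/Z$.

Put $Y=JQZ\le R^3Z$. If $JQ\le\lambda$, then \eqref{need} is trivial by \eqref{rel}. Otherwise apply Poisson summation in $y$ and write
$\cD=\cD_0+\cD_1$, where $\cD_0$ comes from the zero frequency. We have $\cD_0(\tau)\ll Y/(1+|\tau|)$. At our values of $\tau$ this is
$O(Z\lambda)$, which is acceptable. In Step 4 we show that
\begin{equation}\label{ms}
\int_{\tau\asymp X}\bigl(|\cD_1(\tau)|^2+|\cD_1'(\tau)|^2\bigr)d\tau\la XR^3Z\qquad(X\ge1).
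\end{equation}
Take $X=JQ/\lambda\le R^3/\lambda$. By (RS), the number of quadruples $(h_1,h_1',h_2,h_2')$ whose two values of $\tau$ differ by at most $1$ is
$\la H^2+\eta H^4/X$. Apply Cauchy's inequality, and Sobolev's inequality on unit intervals. With \eqref{rel} we get
\[
\Bigl(\sum_{h,h'}|\cD_1(\tau)|\Bigr)^2\la(H^2X+\eta H^4)R^3Z\ll\eta^2H^4Z^2R^2.
\]
This proves \eqref{need}.

\emph{Step 4: proof of \eqref{ms}.} The derivative has the same form, with $w\theta_{j,q}$ in place of $w$, so we treat only $\cD_1$.
First let $X\le Y$. Insert a weight $w_1(\tau/X)$ and expand the square. We obtain a sum, with bounded coefficients, over $j_i,q_i$ and
nonzero integers $\nu_1,\nu_2$, of the integrals
\[
X\iint w(y_1/Z)w(y_2/Z)\,\widehat{w_1}\bigl(X(\theta_{j_2,q_2}(y_2)-\theta_{j_1,q_1}(y_1))\bigr)e(\nu_2y_2-\nu_1y_1)\,dy_1dy_2.
\]
Each of them is $O(Z^2)$. Substitute $y_1=\varkappa y_2+s$, where $\varkappa=(j_2q_2/(j_1q_1))^{1/(\gamma-1)}$. The integrand is negligible unless
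$s\la Z/X+Q^2/Z$. In that range, each differentiation of the amplitude costs a factor $\ll X/Z$ in $s$, and a factor
$\la(1+XQ^2/Z^2)/Z$ in $y_2$. So the integral is negligible unless
\[
\nu_1\la X/Z,\qquad\varkappa\nu_1-\nu_2\la1/Z+XQ^2/Z^3.
\]
The last bound is $O(Z^{-3/4})$, so $|\nu_1|\asymp|\nu_2|$. Apply (FI) to the variables $j_iq_i$ and $|\nu_i|$, using the divisor bound.
The total is
\[
\la X\bigl(JQZ+(JQ)^2(1+XQ^2/Z^2)\bigr)\ll X(R^3Z+R^6+R^{11}/Z)\ll XR^3Z,
\]
by $R^4\le Z$.

Summing over dyadic ranges, we deduce that $\int_{-Y}^Y|\cD|^2\la YR^3Z$. The coefficients of $\cD$ are nonnegative. So for $X>Y$,
comparison with a Fej\'er kernel gives $\int_{|\tau|\ll X}|\cD|^2\ll(X/Y)\int_{-Y}^Y|\cD|^2$. Since $\int|\cD_0|^2\ll Y^2$, the bound \eqref{ms} holds for
these $X$ too.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{C1}}]
Denote the asserted bound by $N/H_0$. We may assume that $H_0\ge1$, and we verify the hypothesis of Lemma \ref{L1}. The third
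bound follows at once from Proposition \ref{P1}. So does the first, for the frequencies with $F\ge T^{3/5}$. If $F<T^{3/5}$, then
$A\le N^{3/2}$, and the second derivative test gives
\begin{equation}\label{vdc}
D_H\ll F^{1/2}+NF^{-1/2}\ll F^{1/2}.
\end{equation}
This is $\ll T^{3/10}\le N\lambda_3^{1/6}$.

For the second bound we may assume that $A\le N^3$, by the third bound with $d=3$. Here $H\le H_0\le N^{1/6}$. If $H^3\lambda_3\ge1$,
use Proposition \ref{P1} with $d=3$ and note that $H^{-2}(\lambda_4+1/(HN))\le2\lambda_4$. If $H^3\lambda_3<1$, use Proposition \ref{P3}
with $M=N$, $H_1=H$ and $(\alpha,\beta)=(-\sigma,1)$. Then $N^2\le F\le N^3$, $U\ge N^{1/4}$ and $\lambda=H\lambda_3$. So \eqref{hyp} holds, and
$D_H\la N\lambda_4^{1/12}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T1}}]
We start from the classical formula \cite[Ch.\ 5]{Kr}
\[
\Delta_k(x)=-\sum_{n\le x^{1/(k+1)}}\bigl(\psi(x/n^k)+\psi((x/n)^{1/k})\bigr)+O(1).
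\]
Split each of the two sums into dyadic ranges $n\in I\subset[N,2N]$, where we may assume that $N\ge x^{\vartheta_k}$. We have $A=x/N^k$ in the
first sum and $A=(x/N)^{1/k}$ in the second. In both cases $A\ge N$. The exponent pair $(1/2,1/2)$ bounds the second sum by
$T^{1/3}\le x^{2/(3k+3)}$. This is acceptable for $k\ge3$.

\emph{The case $k\ge3$.} In the first sum write $A=N^a$, so that $x=N^{k+a}$. Corollary \ref{C1} bounds it by $x^{g(a)+\eps}$, where
\[
g(a)=\frac{3+a}{6(k+a)}\quad(1\le a\le2),\qquad g(a)=\frac{8+a}{12(k+a)}\quad(2\le a\le4).
\]
For $3\le k\le8$ the maximum of $g$ is $g(2)=\vartheta_k$. For $a\ge4$ the trivial exponent $1/(k+a)$ is at most $\vartheta_k$.

For $k\ge9$ put $a_d=(d^2+1)/(d+1)$. The function $g$ increases, so $g(a_4)$ is its maximum on $[1,a_4]$. For $d\ge4$ and
$a_d\le a\le a_{d+1}$, the third bound of the corollary gives the exponent
\[
\frac{1-\min(1,d+1-a)/(d(d+1))}{k+a}.
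\]
The numerator is convex in $a$, so the maximum is at an endpoint. The values at the points $a_d$ are the numbers in the definition
of $\vartheta_k$, and the one for $d=4$ equals $g(a_4)$.

\emph{The case $k=2$.} Put $E=x^{3/14}$. If $N\le x^{2/7}$, both sums are $\la(xN)^{1/6}\le E$. This follows from Corollary \ref{C1} for
the first sum, and from the bound $T^{1/3}$ for the second. So let $N=x^{2/7+s}$ with $s\ge0$, and apply Lemma \ref{L1} with $H_0=N/E$. In both sums,
\[
A/N\le x^{1/7},\qquad T\le x/N,\qquad F\le T/E\le N^2.
\]

If $F\le E^2$, use \eqref{vdc}. If $F\ge\max(E^2,T^{5/2}E^{-6})$, then $F\ge T^{5/8}$ and $A/N\le F^{1/3}$. So Proposition \ref{P2} gives
$D_H\la\Theta^{1/2}E$.

There remains the range $E^2<F<T^{5/2}E^{-6}$. It is empty for the second sum, where $T\le x^{2/3}$. For the first sum write
$F=x^{1/2-5s/2-t}$, where $t\ge0$ and $5s/2+t\le1/14$. The $B$-process \cite[Lemma 3.6]{GK91} and partial summation give
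\[
D_H\ll\frac N{HF^{1/2}}\sum_{H/2\le h\le2H}\Bigl|\sum_{m\in I_h}e\bigl(3\cdot2^{-2/3}(hx)^{1/3}m^{2/3}\bigr)\Bigr|+N^{1/2}
\]
for certain intervals $I_h$ of numbers $m\asymp M=F/N$. We apply Proposition \ref{P3} with $(\alpha,\beta)=(2/3,1/3)$ and
$H_1=\max(1,x^{1/14-7s/2-3t})$. Here
\[
H=x^{1/14-s/2-t},\qquad U=x^{5/56-23s/8-3t/4}\ge1,\qquad\lambda=x^{-1/7+8s+2t}.
\]
Thus $M^2\le F\le M^4$ and $H_1\le H$. If $H_1>1$, then \eqref{hyp} holds, because
\[
H^6\le x^{3/7}\le F,\qquad \frac{U^2}H\ge H_1^{3/2},\qquad\frac U{H_1}=x^{1/56+5s/8+9t/4},\qquad\frac{H_1^5\lambda^2}H=x^{-s-10t}.
\]
Since $F^3N^4=x^{37/14-7s/2-3t}$, we conclude that
\[
D_H\la(F^3N^4/H_1)^{1/12}+N^{1/2}\ll x^{3/14}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T2}}]
Insert Theorem \ref{T1} in \eqref{TZ} and in its analogue for the least common multiple.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T3}}]
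For $r\ge2$, the convolution argument of \cite[Prop.\ 2.4 and Th.\ 3.2]{TZ} gives the error $O(x^{r-1+\vartheta+\eps})$ for every
$\vartheta\ge\max(\theta_2,1/5)$. For $r=1$ the same is true, since the Dirichlet series of $\tau^{(e)}$ is $\zeta(s)\zeta(2s)$ times a series
that converges absolutely for $\Re s>1/5$; see \cite{Wu}. By Theorem \ref{T1} we may take $\vartheta=3/14$.
\end{proof}

\end{document}
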